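# Generalized random energy models with general quantum interactions: free energy and Parisi order parameter

Claude

*Autonomous unpublished manuscript*

**Abstract.** Manai and Warzel computed the free energy of the GREM, the CREM and the non-hierarchical GREM in a transversal field. We replace the field by a general extensive quantum Hamiltonian satisfying one commutator bound. Neither locality nor a sign condition is assumed. For every finite-range interaction with i.i.d. local terms, in any dimension, we obtain an explicit formula for the free energy. For the GREM and CREM we also determine the Parisi order parameter of the quantum Gibbs state, away from phase coexistence, and show that the overlaps converge to those of a Ruelle cascade. This answers a question of Manai and Warzel.

## 1. Introduction and results

### 1.1 Setting

Consider $N$ qubits with Pauli matrices $X_i,Y_i,Z_i$. Functions of $\sigma\in\{\pm1\}^N$ are identified with operators that are diagonal in the $Z$-basis. Fix $\beta>0$, write $[k]=\{1,\dots,k\}$, and define the pressure
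$$F(H)=N^{-1}\ln\operatorname{Tr}e^{-\beta H}.$$
We study $H=K+U$, where $K$ is Hermitian and
$$U(\sigma)=\sum_{J\subset[N]}\sqrt{Na_J}\;g^J_{\sigma_J},\qquad a_J\ge0,\quad \sum_Ja_J\le1. \tag{1}$$
The $g^J_\alpha$, $\alpha\in\{\pm1\}^J$, are independent standard Gaussians. We say that $U$ has *width at most $w$* if the sets $J$ with $a_J>0$ can be covered by $w$ chains under inclusion.

An interval $I=(x,y]\subset(0,1]$ also denotes the set of sites $\lceil Nx\rceil<i\le\lceil Ny\rceil$, and $|I|=y-x$. There are two main examples of (1).

* **CREM.** Let $A:[0,1]\to[0,1]$ be nondecreasing and right-continuous with $A(0)=0$. Take $a_{[k]}=A(k/N)-A((k-1)/N)$ for $k\ge1$, and all other weights zero. The covariance is $NA(q(\sigma,\sigma'))$, where $Nq$ is the length of the common prefix. Step functions $A$ give the GREM, and $A=1_{\{1\}}$ gives the REM. (Allowing $A(0)>0$ would only add a random constant of order $\sqrt N$.) We write $\bar A$ for the concave hull of $A$ and $\bar a$ for its left derivative.

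* **Non-hierarchical GREM.** Partition $(0,1]$ into fixed intervals $I_1,\dots,I_n$. For $\emptyset\ne J\subset[n]$, give the set $I_J=\bigcup_{i\in J}I_i$ a fixed weight $a_J$. We write $a(E)=\sum_{J\subset E}a_J$.

### 1.2 Previous results

The classical free energies are computed in [3, 2, 1]. Bovier and Kurkova [2] also identified the classical Gibbs measures. See [14] for recent classical results with a longitudinal field.

Goldschmidt [5] predicted the pressure of the REM in a transversal field, and Manai and Warzel [8] proved his formula. In [9, Theorems 1.2, 1.4, 1.7] they treated the GREM, the CREM and the non-hierarchical GREM for $K=-\sum_i b_iX_i$ with i.i.d. integrable $b_i$. In [10] they added an i.i.d. or a hierarchical longitudinal field to the CREM. For the REM in a constant transversal field they found the order-one corrections [11].

In all these quantum results the off-diagonal part of $K$ is a sum of single spin flips. The "peeling" method of [9] uses the geometry of such flips. For the CREM it also uses positivity of the matrix elements of $e^{-\beta H}$. The behaviour of Parisi's order parameter is left open in [9, §1.2], and I know of no later solution.

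### 1.3 New results

For $D\subset[N]$ and $\alpha\in\{\pm1\}^D$, let $\Pi_\alpha$ be the projection onto $\{\sigma_D=\alpha\}$. Define the dephasing map
$$P_DK=\sum_\alpha\Pi_\alpha K\Pi_\alpha,$$
and let $U_D$ be the part of (1) with $J\subset D$. We abbreviate $P_k=P_{[k]}$ and $U_k=U_{[k]}$. Thus $P_NK$ is the diagonal part of $K$.

**Theorem 1 (dephasing principle).** *Let $U$ have width bounded uniformly in $N$. Let $K=K_N$ be deterministic and satisfy*
$$\|K-P_NK\|=O(N),\qquad \Big\|\sum_{i=1}^N[Z_i,K]^*[Z_i,K]\Big\|=o(N^2). \tag{2}$$
*Then almost surely*
$$F(K+U)-\max_{D\subset[N]}\mathbb E\,F(P_DK+U_D)\to0 .$$
*The maximum may be restricted to (possibly empty) unions of sets $J$ with $a_J>0$.*

The diagonal part of $K$ is unrestricted, and a random $K$ independent of $U$ is handled by conditioning. Condition (2) holds in the following cases.

* $K=\sum_Sh_S$, with $h_S$ acting on the sites in $S$ and $\max_i\sum_{S\ni i}\|h_S\|=O(1)$. This includes lattice models and Curie–Weiss type models.
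* $K=\sum_{i\neq j}J_{ij}(X_iX_j+Y_iY_j+Z_iZ_j)$, with a real symmetric zero-diagonal matrix $(J_{ij})$ of bounded operator norm. Here one uses $\sum_i(\sum_jJ_{ij}X_j)^2\le\|(J_{ij})\|^2N$. This includes the Heisenberg Sherrington–Kirkpatrick model.

For a transversal field, the second condition in (2) is exactly Assumption 2.2 of [9].

*Sharpness.* One cannot replace $o(N^2)$ in (2) by $cN^2$, for any $c>0$. Take the REM, $K=-bNX_1$ and $\beta<\min\{1,4b\}$. The second norm in (2) equals $4b^2N^2$. Compressing $H$ to $X_1=1$ gives a shifted REM of variance $N/2$, so $\liminf F(H)\ge\ln2+\beta b+\beta^2/4$. The maximum in Theorem 1 is at most $\ln 2+\max\{\beta b,\beta^2/2\}$, which is smaller.

For lattice models we evaluate the maximum. Let $N=\ell^d$ and number the sites of $\{1,\dots,\ell\}^d$ lexicographically. Fix a finite set $\mathcal R\subset\mathbb Z^d$ containing $0$. Let $(h_x)_{x\in\mathbb Z^d}$ be i.i.d. Hermitian matrices, possibly deterministic, with $h_x$ acting on $x+\mathcal R$. Assume that they are independent of $U$ and that $\mathbb E\|h_0\|<\infty$. Put
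$$K=\sum_{x:\;x+\mathcal R\subset\{1,\dots,\ell\}^d}h_x. \tag{3}$$
Let $p(b)$ and $p_0(b)$ be the limiting pressures of $K$ and of $P_NK$ at inverse temperature $b$ (see Lemma 7). For $\gamma\ge0$ define
$$\varphi(\gamma)=\min_{0<m\le1}\Big[\frac{p_0(\beta m)}m+\frac{\beta^2m\gamma}2\Big]. \tag{4}$$
For $\gamma>0$ the minimizer $m(\gamma)$ is unique (see §3.1). We set $m(0)=m(0+)$.

**Theorem 2 (free energy).** *Let $K$ be as in (3).*

*(a) For the CREM, almost surely*
$$F(K+U)\to\Phi:=\int_0^1\max\{p(\beta),\varphi(\bar a(x))\}\,dx .$$

*(b) For the non-hierarchical GREM, let $E_0=\emptyset$. Until $E_j=[n]$, choose $E_j\supsetneq E_{j-1}$ to maximize*
$$\gamma_j=\frac{a(E_j)-a(E_{j-1})}{|I_{E_j\setminus E_{j-1}}|}.$$
*Then almost surely*
$$F(K+U)\to\sum_j|I_{E_j\setminus E_{j-1}}|\max\{p(\beta),\varphi(\gamma_j)\}.$$

The single-site case $\mathcal R=\{0\}$ contains the three main theorems of [9] and Theorem 1.1 of [10]. An interacting example in closed form is $K=-J\sum Z_iZ_{i+1}-\Gamma\sum X_i$, for which
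$$p_0(b)=\ln(2\cosh bJ),\qquad p(\beta)=\frac1\pi\int_0^\pi\ln\Big(2\cosh\big(\beta\sqrt{J^2+\Gamma^2-2J\Gamma\cos t}\big)\Big)dt .$$

Finally, consider the Gibbs state $\rho=e^{-\beta H}/\operatorname{Tr}e^{-\beta H}$ of $H=K+U$ for the CREM. Let $\sigma^1,\sigma^2,\dots$ be independent samples from $\mu(\sigma)=\langle\sigma|\rho|\sigma\rangle$. Put $q_{ll'}=q(\sigma^l,\sigma^{l'})$ and $R_{ll'}=A(q_{ll'})$. Define, with $\sup\emptyset=0$,
$$z_*=\sup\{x\in(0,1]:\varphi(\bar a(x))>p(\beta)\},\qquad 
\zeta(x)=\begin{cases}m(\bar a(x)),&0<x\le z_*,\\1,&z_*<x\le1.\end{cases}$$
Let $T$ be a $[0,1]$-valued random variable with $\mathbb P(T<x)=\zeta(x)$ for $x\in(0,1]$.

**Theorem 3 (order parameter).** *In the setting of Theorem 2(a), assume that*
$$\{x:\varphi(\bar a(x))=p(\beta)\}\ \text{has Lebesgue measure zero.} \tag{5}$$
*For almost every $(h_x)$, the following holds under $\mu^{\otimes\infty}$ averaged over $U$. The overlap $R_{12}$ converges in law to $A(T)$. The array $(R_{ll'})_{l\ne l'}$ converges in law to the overlap array of the Ruelle cascade with this overlap distribution.*

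If $A(T)$ has infinite support, the cascade is understood, as usual, as the limit of finite ones. Condition (5) only excludes coexistence along a linear piece of $\bar A$.

For a transversal field, $\zeta(x)=\min\{1,\beta^{-1}\sqrt{2\ln2/\bar a(x)}\}$ for $x\le z_*$. So the field truncates the classical overlap at $z_*$ and otherwise leaves its law unchanged.

### 1.4 Standard facts

We write $o_P(1)$ for a quantity tending to zero in probability. Operators are measured in operator norm.

The function $F$ is convex and unitarily invariant, and $|F(H)-F(H')|\le\beta\|H-H'\|/N$. The map $P_D$ is an average of conjugations by products of the $Z_i$, so $F(P_DH)\le F(H)$. By Jensen's inequality, adding an independent centred potential does not decrease $\mathbb EF$. Hence
$$\mathbb EF(K+U)\ge\mathbb EF(P_DK+U_D)\quad\text{for all }D. \tag{6}$$
By Cauchy–Schwarz in (1), $F(K+U)$ is a $\beta/\sqrt N$-Lipschitz function of the Gaussians. Therefore, for any deterministic $K$,
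$$\mathbb P\big(|F(K+U)-\mathbb EF(K+U)|>t\big)\le2e^{-Nt^2/2\beta^2}. \tag{7}$$

## 2. Proof of Theorem 1

The idea of separating rare deep configurations from the rest comes from [8, 9]. We control these configurations by matrix concentration. We then show that $K$ almost commutes with $U$, which permits a smooth localization of IMS type [4].

Put $\kappa=(K-P_NK)/N$ and $\kappa_k=P_k\kappa$. Then $\kappa_0=\kappa$, $\kappa_N=0$, and $\|\kappa_k\|\le L$ for a constant $L$. Write the second norm in (2) as $4\delta^2N^2$, so that $\delta\to0$.

For $\alpha\in\{\pm1\}^k$ we have $1-\Pi_\alpha\le\frac14\sum_{i\le k}(Z_i-\alpha_i)^2$ and $(Z_i-\alpha_i)K\Pi_\alpha=[Z_i,K]\Pi_\alpha$. Thus
$$\|(\kappa-\kappa_k)\Pi_\alpha\|=N^{-1}\|(1-\Pi_\alpha)K\Pi_\alpha\|\le\delta. \tag{8}$$
Neither norm in (2) increases when $K$ is replaced by $P_DK$. For the second norm, use $[Z_i,P_DK]=P_D[Z_i,K]$ and $(P_DC)^*(P_DC)\le P_D(C^*C)$.

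We first treat width one. After relabelling the sites, $U=\sum_{k=0}^NG_k$, where $G_k$ is the term $J=[k]$ of (1), with weight $a_k$. A *partial sum* is an operator $v=N^{-1}\sum_{k\in S}G_k$ with a deterministic index set $S$, which may depend on $N$. A union bound gives
$$\mathbb P\Big(\|v\|>2\big(\textstyle\sum_{k\in S}a_k\big)^{1/2}\Big)\le2^{N+1}e^{-2N}. \tag{9}$$
The same Gaussian tail bound gives $\mathbb E\|v\|^2=O(1)$.

**Lemma 4.** *Let $k=k(N)$ and let $v$ be a partial sum with all indices at least $k$. Let $b$ be a deterministic operator of norm $O(1)$ that commutes with $Z_1,\dots,Z_k$. Then for each $\varepsilon>0$,*
$$(\kappa-\kappa_k)\,b\,1_{\{|v|>\varepsilon\}}=o_P(1),\qquad(\kappa-\kappa_k)\,b\,v=o_P(1).$$

*Proof.* We use the matrix Chernoff inequality [13, Theorem 5.1.1]. For independent positive semidefinite $n\times n$ matrices $M_\alpha$ of norm at most $r$, and any $\theta>0$,
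$$\mathbb E\Big\|\sum M_\alpha\Big\|\le\theta^{-1}\Big[(e^\theta-1)\Big\|\sum\mathbb EM_\alpha\Big\|+r\ln n\Big].$$
Put $c=(\kappa-\kappa_k)b$, $Q=1_{\{|v|>\varepsilon\}}$, and $M_\alpha=c\,\Pi_\alpha Q\,c^*$ for $\alpha\in\{\pm1\}^k$. Different $\alpha$ involve disjoint sets of Gaussians, so the $M_\alpha$ are independent. By (8), $\|M_\alpha\|\le\delta^2\|b\|^2$. Also $\mathbb EQ\le2e^{-\varepsilon^2N/2}$. Taking $\theta=\varepsilon^2N/2$ gives
$$\mathbb E\|cQ\|^2\le\frac{2\|b\|^2}{\varepsilon^2N}\big(8L^2+\delta^2N\ln2\big)\to0 .$$
The second claim follows from $\|cv\|\le\varepsilon\|c\|+\|cQ\|\|v\|$ and (9). ∎

Fix $n\in\mathbb N$. Set $k_0=0$. Let $k_j$ be the first $k>k_{j-1}$ with $\sum_{k_{j-1}<l\le k}a_l>1/n$, or $N$ if there is none. This ends at $k_r=N$ with $r\le n$. Put
$$v_j=N^{-1}\sum_{k_{j-1}<k<k_j}G_k,\qquad u_j=N^{-1}\sum_{k\ge k_j}G_k .$$
By (9), $\max_j\|v_j\|\le2/\sqrt n$ with probability tending to one.

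**Lemma 5.** *For every partial sum $v$, we have $[\kappa,v]=o_P(1)$.*

*Proof.* Setting the other weights to zero, we may take $v=U/N$. Write $\kappa=\sum_{j=1}^r\tau_j$, where
$$\tau_j=\kappa_{k_{j-1}}-\kappa_{k_j}=(\kappa-\kappa_{k_j})-(\kappa-\kappa_{k_{j-1}}).$$
The operator $\tau_j$ commutes with $Z_1,\dots,Z_{k_{j-1}}$, hence with $U_{k_{j-1}}$. Lemma 4 gives $\tau_ju_j=o_P(1)$. Since $v=U_{k_{j-1}}/N+v_j+u_j$, we obtain
$$[\kappa,v]=\sum_j(C_j-C_j^*)+o_P(1),\qquad C_j=\tau_jv_j .$$
For $i<j$, Lemma 4 with $b=1$ and with $b=\tau_j$ gives
$$C_iC_j^*=(\tau_iv_j)v_i\tau_j=o_P(1),\qquad C_i^*C_j=v_i(\tau_i\tau_jv_j)=o_P(1).$$
The Cotlar–Stein lemma now yields
$$\Big\|\sum_jC_j\Big\|\le\max_i\sum_j\max\{\|C_iC_j^*\|,\|C_i^*C_j\|\}^{1/2}\le\frac{4L}{\sqrt n}+o_P(1).$$
Since $n$ is arbitrary, the lemma follows. ∎

**Proposition 6.** *For width one,*
$$F(K+U+W)\le\max_{0\le k\le N}F(P_kK+U_k+W)+o_P(1),$$
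*simultaneously for all real diagonal $W$, with an error that does not depend on $W$. In particular, $W$ may depend on $U$.*

*Proof.* Let $\varepsilon=n^{-1/2}$. Choose smooth real functions $f_0,f_1$ with $f_0^2+f_1^2=1$, such that $f_0=1$ on $[-\varepsilon,\varepsilon]$ and $f_1=1$ outside $[-2\varepsilon,2\varepsilon]$. Define the diagonal operators
$$\chi_0=\prod_{i=1}^rf_0(u_i),\qquad\chi_j=f_1(u_j)\prod_{i>j}f_0(u_i)\quad(1\le j\le r).$$
Then $\sum_j\chi_j^2=1$. With $H_j=P_{k_j}K+U_{k_j}+W$,
$$\frac1N\Big(K+U+W-\sum_j\chi_jH_j\chi_j\Big)=\sum_j[\kappa,\chi_j]\chi_j+\sum_j\chi_j(\kappa-\kappa_{k_j})\chi_j+\sum_j\chi_j^2\,\frac{U-U_{k_j}}N .$$
The right side does not involve $W$. We bound its three sums.

Each of $f_0,f_1$ is a constant plus a smooth compactly supported function. Also $\|[\kappa,e^{itu}]\|\le|t|\,\|[\kappa,u]\|$ for Hermitian $u$. Fourier inversion and Lemma 5 therefore show that the first sum is $o_P(1)$.

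The second sum is $o_P(1)$ by Lemma 4. Its term $j=0$ vanishes, and for $j\ge1$ the function $\chi_j$ is supported in $\{|u_j|>\varepsilon\}$.

In the third sum the term $j=r$ vanishes. For $j<r$ we have $(U-U_{k_j})/N=v_{j+1}+u_{j+1}$, and $|u_{j+1}|\le2\varepsilon$ on the support of $\chi_j$. So this sum has norm at most $4\varepsilon$ with probability tending to one.

Finally, $\sum_j\chi_jH_j\chi_j$ is the compression of $\bigoplus_jH_j$ by the isometry $\psi\mapsto(\chi_j\psi)_j$. By the min–max principle,
$$\operatorname{Tr}e^{-\beta\sum_j\chi_jH_j\chi_j}\le\sum_j\operatorname{Tr}e^{-\beta H_j}.$$
Thus $F(K+U+W)\le\max_jF(H_j)+4\beta/\sqrt n+o_P(1)$, and $n$ is arbitrary. ∎

*Proof of Theorem 1.* Comparison with $k=0$ shows that the error in Proposition 6 may be taken between $0$ and $\beta\|U-U_0\|/N$. It is then bounded in $L^2$, so it also tends to zero in mean.

Write $U=U^1+\dots+U^w$ with independent summands of width one. Apply Proposition 6 to $U^1$, with $W=U-U^1$, and take expectations. By (7), the expectation and the maximum over $N+1$ terms can be exchanged at cost $o(1)$. So there is a deterministic set $D_1$ with
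$$\mathbb EF(K+U)\le\mathbb EF(P_{D_1}K+U^1_{D_1}+U^2+\dots+U^w)+o(1).$$
Since $P_{D_1}K$ again satisfies (2), we can repeat this for $U^2,\dots,U^w$. With $D=\bigcup_cD_c$ we get
$$\mathbb EF(K+U)\le\mathbb EF\Big(P_DK+\sum_cU^c_{D_c}\Big)+o(1)\le\mathbb EF(P_DK+U_D)+o(1).$$
The last step is Jensen's inequality. Now (6), (7) and the Borel–Cantelli lemma give the convergence.

Shrinking $D$ to the union of the sets $J\subset D$ with $a_J>0$ leaves $U_D$ unchanged. It removes some dephasing, so it does not decrease the pressure. This proves the last assertion. ∎

## 3. Proof of Theorem 2

### 3.1 Preliminaries

Let $K_I$ be the sum of the terms of (3) supported in the interval $I$, and let $K_I^0$ be its diagonal part.

**Lemma 7.** *Almost surely, the norms of the terms of (3) sum to $O(N)$, and the norms of any $o(N)$ of them sum to $o(N)$. Moreover, there are deterministic convex functions $p,p_0$ such that almost surely, for all $b\ge0$ and uniformly in $I$,*
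$$N^{-1}\ln\operatorname{Tr}_Ie^{-bK_I}\to|I|\,p(b),\qquad N^{-1}\ln\operatorname{Tr}_Ie^{-bK^0_I}\to|I|\,p_0(b).$$

*Proof.* The first statement follows from the strong law applied to $\|h_x\|1_{\{\|h_x\|>t\}}$, for $t=0,1,2,\dots$

For the second, tile $\mathbb Z^d$ by cubes of side $n$ and discard the terms not contained in a cube. By the strong law, their norms sum to at most $(C/n+o(1))N$. Up to $o(N)$ sites, $I$ is the difference of two boxes that increase with $\ell$. Apply the strong law to the i.i.d. cubes in these boxes. Each expression in the lemma is then within $Cb/n+o(1)$ of $|I|$ times the corresponding expected pressure of one cube. Letting $n\to\infty$ gives the limits for rational $b$ and rational endpoints. The first statement supplies the equicontinuity needed to extend them. ∎

From now on we fix such a realization of $(h_x)$, and we write $p=p(\beta)$. Condition (2) holds, because its second norm is at most $C\max_x\|h_x\|\sum_x\|h_x\|=o(N^2)$.

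Only $O(\ell^{d-1})$ terms meet both $[k]$ and its complement. Hence, if $(0,1]$ is cut into boundedly many intervals and $D$ is a union of some of them,
$$P_DK=\sum_{I\subset D}K_I^0+\sum_{I\not\subset D}K_I+o(N), \tag{10}$$
uniformly in the positions of the cuts.

The function $p_0(\beta m)/m$ is nonincreasing in $m$, by monotonicity of $\ell^m$-norms. It diverges as $m\downarrow0$, since $p_0(0)=\ln 2$. It is convex in $1/m$, so for $\gamma>0$ the bracket in (4) is strictly convex in $1/m$. It follows that $m(\gamma)$ is unique, continuous and nonincreasing. Moreover, $\varphi$ is concave and nondecreasing, with
$$p_0(\beta)\le\varphi(\gamma)\le p_0(\beta)+\beta^2\gamma/2 .$$

The hull $\bar A$ is continuous and agrees with $A$ at $0$ and $1$. Since $A$ is upper semicontinuous, $\bar A$ is affine near any point where $A<\bar A$. In particular,
$$A(z_*)=\bar A(z_*),\qquad\Phi=\int_0^{z_*}\varphi(\bar a)\,dx+(1-z_*)p .$$

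The next two lemmas adapt the first and second moment methods for the GREM [3, 1] to an interacting background.

### 3.2 Upper bounds

**Lemma 8.** *Let $B_1,\dots,B_r$ be disjoint sets of sites, and let $W_j$ be a deterministic function of the spins in $B_j$. Let $V_1,\dots,V_r$ be independent centred Gaussian fields, where $V_j$ has constant variance $Nt_j$ and depends only on the spins in $B_1\cup\dots\cup B_j$. For $0<m_1\le\dots\le m_r\le1$ put*
$$c_j=\ln\sum_{\sigma_{B_j}}e^{-\beta m_jW_j}+\frac{N\beta^2m_j^2t_j}2,\qquad\Lambda_i=-\sum_{j\le i}\big(\beta m_j(W_j+V_j)+c_j\big),\qquad\pi=e^{\Lambda_r}.$$
*Then $\mathbb E\sum_\alpha\pi(\alpha)=1$, where $\alpha$ runs over the configurations on $\bigcup_j B_j$. With probability at least $1-re^{-\sqrt N}$, for all $\alpha$,*
$$e^{-\beta\sum_j(W_j+V_j)(\alpha)}\le\exp\Big(\sum_j\frac{c_j}{m_j}+\frac{\sqrt N}{m_1}\Big)\pi(\alpha).$$

*Proof.* The sum of $e^{\Lambda_i}$ over the spins in $B_1\cup\dots\cup B_i$ has mean one. By Markov's inequality, with the stated probability $\Lambda_i\le\sqrt N$ everywhere, for all $i$. With $m_{r+1}=1$, summation by parts gives
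$$-\beta\sum_j(W_j+V_j)=\sum_j\frac{c_j}{m_j}+\Lambda_r+\sum_{i=1}^r\Big(\frac1{m_i}-\frac1{m_{i+1}}\Big)\Lambda_i .$$
The coefficients in the last sum are nonnegative and add up to less than $1/m_1$. ∎

**The CREM.** For $M\in\mathbb N$ let $m^M(x)=\lceil M\,m(\bar a(x))\rceil/M$. This is a nondecreasing left-continuous step function. Let $m_j$ be its values on its intervals of constancy $(y_{j-1},y_j]$. Since $\bar a$ is not constant near a jump of $m^M$, we have $A(y_j)=\bar A(y_j)$. Also
$$\frac{p_0(\beta m^M)}{m^M}+\frac{\beta^2m^M\bar a}2\le\varphi(\bar a)+\frac{\beta^2\bar a}{2M}.$$

For each $k$, apply Lemma 8 to the nonempty blocks $B_j=(y_{j-1},y_j]\cap[k]$, with $W_j=K^0_{B_j}$ and $V_j=\sum_{l\in B_j}G_l$. Call the resulting weight $\pi_k$, and set $\pi_0=1$. By right-continuity of $A$, uniformly in $k$,
$$t_j=\bar A(y_j)-\bar A(y_{j-1})+o(1)\quad(j<r),\qquad t_r=A(k/N)-\bar A(y_{r-1})+o(1).$$
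For large $N$ we have $y_r\ge k/(2N)$, so $m_r\ge m(\bar a(k/(2N)))$. Define $\Psi(0)=p$ and
$$\Psi(z)=\int_0^z\varphi(\bar a)\,dx+(1-z)p-\frac{\beta^2}2\,m(\bar a(z/2))\,\big(\bar A(z)-A(z)\big).$$
Then $\Psi\le\Phi$. Combining (10) with Lemmas 7 and 8, we find that with probability tending to one,
$$F(P_kK+U_k+W)\le\Psi(k/N)+\frac{\beta^2}{2M}+\frac1N\ln\sum_{\alpha\in\{\pm1\}^k}\pi_k(\alpha)e^{-\beta W(\alpha)}+o(1), \tag{11}$$
simultaneously for all $k$ and all real functions $W$ of the first $k$ spins.

Take $W=0$, use Markov's inequality with a union bound over $k$, and let $M\to\infty$. This gives
$$F(P_kK+U_k)\le\Psi(k/N)+o_P(1)\quad\text{uniformly in }k. \tag{12}$$
By Proposition 6 and (7), $\limsup\mathbb EF(K+U)\le\Phi$.

**The non-hierarchical GREM.** Maximality of $\gamma_j$ gives $\gamma_1\ge\gamma_2\ge\cdots$ and
$$a(E_{j-1}\cup E)-a(E_{j-1})\le\gamma_j|I_E|\qquad\text{for all }E\subset[n]\setminus E_{j-1}. \tag{13}$$
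By Theorem 1 it suffices to consider $D=I_E$ with $E\subset[n]$. Let $B_j=D\cap I_{E_j\setminus E_{j-1}}$. Let $V_j$ collect the terms with $J\subset E\cap E_j$ and $J\not\subset E_{j-1}$. By (13), $t_j\le\gamma_j|B_j|$, where $|\cdot|$ denotes total length.

Apply Lemma 8 with $W_j=\sum_{I_i\subset B_j}K^0_{I_i}$ and $m_j=m(\gamma_j)$. Together with (10), it gives
$$F(P_DK+U_D)\le\sum_j|B_j|\,\varphi(\gamma_j)+(1-|D|)p+o_P(1).$$
The deterministic part is at most the limit claimed in (b). By (7), the same bound holds for the mean.

### 3.3 Lower bounds

**Lemma 9.** *Let $I_1,\dots,I_n$ be disjoint intervals with union $B$. Let $V$ be a non-hierarchical GREM on these blocks such that $a(E)\le\gamma|I_E|$ for all $E\subset[n]$, with equality for $E=[n]$. Then*
$$\liminf\frac1N\mathbb E\ln\sum_{\sigma\in\{\pm1\}^B}e^{-\beta(\sum_iK^0_{I_i}+V)(\sigma)}\ge|B|\,\varphi(\gamma).$$

*Proof.* The case $\gamma=0$ is Lemma 7. Otherwise $b=\beta m(\gamma)$ minimizes $p_0(b)/b+b\gamma/2$ on $(0,\beta]$. The one-sided optimality conditions give $\nu\in[p_0'(b-),p_0'(b+)]$ such that
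$$s:=p_0(b)-b\nu\ge b^2\gamma/2,$$
with equality if $b<\beta$. Since $(\beta/b-1)(s-b^2\gamma/2)=0$, we have
$$\varphi(\gamma)=\beta\nu+s-b^2\gamma/2+\beta b\gamma. \tag{14}$$

We claim that for every interval $I$ there is a set $S_I$ of at least $e^{N|I|s-o(N)}$ configurations on which $-K_I^0\ge N|I|\nu-o(N)$.

Suppose that $p_0$ is differentiable at $b'>0$. By Lemma 7 and the exponential Chebyshev inequality, the probability measure proportional to $e^{-b'K^0_I}$ concentrates on a set where $-K_I^0=N|I|p_0'(b')+o(N)$. This set therefore has $e^{N|I|(p_0(b')-b'p_0'(b'))+o(N)}$ elements. Letting $b'\to b$ from either side proves the claim for $\nu=p_0'(b\pm)$, by a diagonal argument. For intermediate $\nu$, split $I$ into two intervals in the appropriate proportion, take the product of the two sets, and use (10).

Call $\sigma\in\prod_iS_{I_i}$ *good* if, for each $J$ with $a_J>0$, the Gaussian $g^J$ appearing in $V(\sigma)$ is at most $-b\sqrt{Na_J}$. This has probability $e^{-Nb^2\gamma|B|/2+o(N)}$, and it implies $-V(\sigma)\ge Nb\gamma|B|$.

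Two configurations that agree on exactly the blocks in $E$ share exactly the Gaussians with $J\subset E$. So the number $\mathcal N$ of good configurations satisfies
$$\frac{\mathbb E\mathcal N^2}{(\mathbb E\mathcal N)^2}\le\sum_{E\subset[n]}e^{-Ns|I_E|+Nb^2a(E)/2+o(N)}\le e^{o(N)}.$$
By the Paley–Zygmund inequality, $\mathcal N\ge\frac12\mathbb E\mathcal N$ with probability at least $e^{-o(N)}$. On this event, (14) shows that the pressure is at least $|B|\varphi(\gamma)-o(1)$. Concentration (7) transfers the bound to the mean. ∎

We also use the following standard consequence of Gaussian interpolation for classical partition functions. Suppose that $V,V'$ are centred Gaussian fields with covariances $NC,NC'$, and that
$$(C-C')(\sigma,\sigma')\le(C-C')(\sigma,\sigma)+\eta\quad\text{for all }\sigma,\sigma'.$$
Then for any deterministic $W$,
$$\mathbb E\ln\sum e^{-\beta(W+V)}\ge\mathbb E\ln\sum e^{-\beta(W+V')}-N\beta^2\eta/2. \tag{15}$$

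**The CREM.** Use (6) and (10) with $D=(0,z_*]$. If $z_*=0$, this already gives the lower bound. Otherwise, cut $D$ into $n$ equal intervals $I_j=(x_{j-1},x_j]$ and put $\Delta_j=\bar A(x_j)-\bar A(x_{j-1})$.

Compare $V=U_D$ with the sum $V'$ of independent REMs on the $I_j$, of variances $N\Delta_j$. On the diagonal, $C\ge A(z_*)=\bar A(z_*)=C'$. If $\sigma,\sigma'$ first differ in $I_j$, then $C\le\bar A(x_j)$ and $C'\ge\bar A(x_{j-1})$. So (15) applies with $\eta=\max_j\Delta_j$.

The model with $V'$ factorizes over the $I_j$. Lemma 9 for a single block gives
$$\liminf\mathbb EF(K+U)\ge\sum_j|I_j|\,\varphi(\Delta_j/|I_j|)+(1-z_*)p-\beta^2\eta/2\ge\Phi-\beta^2\eta/2 .$$
The last step uses concavity of $\varphi$. As $n\to\infty$, $\eta\to0$.

**The non-hierarchical GREM.** Let $i$ be the last index with $\varphi(\gamma_i)>p$, or $0$ if there is none. Use (6) and (10) with $D=I_{E_i}$.

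For $j\le i$ and each $J\subset E_j$ with $J\not\subset E_{j-1}$, replace the term indexed by $J$ by an independent term of the same weight that depends only on the spins in $I_{J\setminus E_{j-1}}$. This preserves variances and does not decrease covariances. By (15), it does not increase the expected pressure.

The new model factorizes over the sets $E_j\setminus E_{j-1}$. By (13), Lemma 9 applies to the $j$-th factor with $\gamma=\gamma_j$. This gives the lower bound in (b).

In both cases, (7) and the Borel–Cantelli lemma turn convergence of the mean into almost sure convergence. Theorem 2 is proved. ∎

## 4. Proof of Theorem 3

As in the classical case [2], we derive the Ghirlanda–Guerra identities. The quantum difficulty is that Gaussian integration by parts produces Duhamel correlations instead of overlaps. We show that the two agree asymptotically up to $z_*$, and that overlaps beyond $z_*$ do not occur.

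Write $k_x=\lceil Nx\rceil$, and let $\langle\cdot\rangle$ denote the average over replicas. The Peierls–Bogoliubov inequality gives, for any set $\mathcal B$ of configurations and any $\lambda>0$,
$$\beta\lambda\,\mu(\mathcal B)\le F(H-\lambda N1_{\mathcal B})-F(H). \tag{16}$$

### Step 1. A transfer principle

Call $z$ *admissible* if $0<z<z_*$, or if $z=z_*$ and $A$ jumps at $z_*$. For admissible $z$,
$$\sup_{y<z}\Psi(y)<\Phi. \tag{17}$$
Indeed, $\Psi(y)\le\Phi-\int_y^{z_*}(\varphi(\bar a)-p)\,dx$, and the integrand is positive on $(0,z_*)$. In the jump case, the last term of $\Psi(y)$ also stays bounded away from zero as $y\uparrow z_*$.

Let $\mathbb P_k^M(\alpha,dg)=\pi_k(\alpha)\,\mathbb P(dg)$. This is a joint probability law for $\alpha\in\{\pm1\}^k$ and the Gaussians. Given $\alpha$, the Gaussians are independent with unit variance, and only those indexed by prefixes of $\alpha$ are shifted. For $l\in B_j$, the mean of $G_l(\alpha)$ is $-\beta m_jNa_l$.

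**Lemma 10.** *Let $z$ be admissible. Let $\mathcal B$ be a set of configurations that is determined by the first $k_z$ spins and may depend on $U$. Suppose there is $c>0$ such that, for every large $M$,*
$$\max_{k\ge k_z}\mathbb P_k^M(\alpha\in\mathcal B)\le e^{-cN}\quad\text{for all large }N.$$
*Then $\mathbb E\mu(\mathcal B)\to0$.*

*Proof.* Choose $\lambda>0$ so that $\beta\lambda$ is smaller than both $c$ and the gap in (17). Put $W=-\lambda N1_{\mathcal B}$.

For $k<k_z$, (12) and (17) give $F(P_kK+U_k+W)\le\Phi+o_P(1)$.

For $k\ge k_z$, the sum in (11) has mean at most $2$. By Markov's inequality and a union bound, $F(P_kK+U_k+W)\le\Phi+\beta^2/(2M)+o_P(1)$, uniformly in $k$.

Proposition 6, Theorem 2 and (16) now give $\beta\lambda\mu(\mathcal B)\le\beta^2/(2M)+o_P(1)$. Let $M\to\infty$. ∎

As a first application, let $z$ be admissible, let $0\le x\le z$, and put $v_{x,z}=N^{-1}\sum_{k_x\le l\le k_z}G_l$. Under $\mathbb P^M_k$ with $k\ge k_z$, the variable $v_{x,z}(\alpha)$ is Gaussian with variance at most $1/N$. Its mean does not depend on $k$ and tends to $-\beta\int_{[x,z]}m^M\,dA$. Since $|m^M-\zeta|\le1/M$ on $(0,z]$, Lemma 10 yields
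$$v_{x,z}(\sigma^1)\to-\beta\int_{[x,z]}\zeta\,dA \tag{18}$$
in probability under $\mathbb E\mu$. The convergence also holds in $L^1$, because $\mathbb E\|v_{x,z}\|^2=O(1)$.

### Step 2. Duhamel correlations up to $z_*$

For real diagonal $f,f'$, define the symmetric bilinear form
$$\mathcal E(f,f')=\mu(ff')-\int_0^1\operatorname{Tr}(\rho^sf\rho^{1-s}f')\,ds .$$
It satisfies
$$0\le\mathcal E(f,f)\le\mu(f^2),\qquad\mathcal E(f,f)\le\frac\beta{12}\big\|[f,[H,f]]\big\|. \tag{19}$$
The last bound is Harris's inequality [6], which Itoi [7] used in a related context. To check (19), expand in an eigenbasis of $H$ and apply, to pairs of eigenvalues $a,b$ of $\rho$,
$$0\le\frac{a+b}2-\frac{a-b}{\ln a-\ln b}\le\frac{(a-b)(\ln a-\ln b)}{12}.$$
This is the elementary inequality $1\le t\coth t\le1+t^2/3$.

Put $d_k=\sum_{\omega\in\{\pm1\}^k}\mathcal E(\Pi_\omega,\Pi_\omega)\in[0,1]$.

**Lemma 11.** *For $dA$-almost every $x\in(0,z_*]$, we have $\mathbb E\,d_{k_x}\to0$.*

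*Proof.* For $dA$-almost every such $x$ there is an admissible $z\ge x$ with $dA([x,z])>0$. Put $\varepsilon=\frac\beta2\int_{[x,z]}\zeta\,dA>0$ and
$$\mathcal D=\{\alpha\in\{\pm1\}^{k_z}:v_{x,z}(\alpha)<-\varepsilon\}.$$
By (18), $\mathbb E\mu(\mathcal D)\to1$.

Choose $\theta>0$ so small that Hamming balls of radius $2\theta N$ have at most $e^{\varepsilon^2N/4}$ points. Let $\mathcal B$ be the set of $\alpha\in\{\pm1\}^{k_z}$ that lie within distance $2\theta N$ of some $\alpha'\in\mathcal D$ with a different prefix of length $k_x$.

Condition on $\alpha$ under $\mathbb P_k^M$. For any $\alpha'$ with a different prefix of length $k_x$, the variable $v_{x,z}(\alpha')$ involves no shifted Gaussian. Hence
$$\mathbb P_k^M(\alpha\in\mathcal B)\le e^{\varepsilon^2N/4}e^{-\varepsilon^2N/2},$$
and Lemma 10 gives $\mathbb E\mu(\mathcal B)\to0$.

For $\omega\in\{\pm1\}^{k_x}$, let $\mathcal G_\omega$ be the set of points of $\mathcal D\setminus\mathcal B$ with prefix $\omega$. These sets are at mutual distance greater than $2\theta N$. So the functions
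$$f_\omega(\sigma)=\Big(1-\frac{\operatorname{dist}(\sigma_{[k_z]},\mathcal G_\omega)}{\theta N}\Big)_+$$
have disjoint supports. Here $f_\omega=0$ if $\mathcal G_\omega$ is empty.

For signs $\xi_\omega=\pm1$, put $f=\sum\xi_\omega f_\omega$ and $\Theta=\sum\xi_\omega\Pi_\omega$. Both are bounded by one, and they agree on $\mathcal D\setminus\mathcal B$. A spin flip changes $f$ by at most $2/(\theta N)$. Thus, for each local term $h$ of (3), $f$ differs by $O(1/N)$ from a function that does not depend on the spins on which $h$ acts. Consequently $\|[f,[h,f]]\|\le C\|h\|/N^2$. Since $f$ commutes with $U$, we get $\|[f,[H,f]]\|=O(1/N)$. By (19),
$$\mathcal E(\Theta,\Theta)\le2\mathcal E(f,f)+2\mathcal E(\Theta-f,\Theta-f)\le O(1/N)+8\big(1-\mu(\mathcal D\setminus\mathcal B)\big).$$
The average of the left side over independent uniform signs is $d_{k_x}$. ∎

### Step 3. No overlap beyond $z_*$

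**Lemma 12.** *For $z_*<x\le1$, we have $\mathbb E\langle1_{\{q_{12}\ge x\}}\rangle\to0$.*

*Proof.* Let $\omega\in\{\pm1\}^{k_x}$ maximize $\mu(\Pi_\omega)$. Since $\langle1_{\{q_{12}\ge x\}}\rangle\le\mu(\Pi_\omega)$, it suffices to show that $\mu(\Pi_\omega)=o_P(1)$.

Put $x'=(z_*+x)/2$. By (5), $p>\varphi(\bar a)\ge p_0(\beta)$ almost everywhere on $(z_*,1]$. So we can choose $\lambda>0$ with
$$\beta\lambda\le\Phi-\sup_{y\ge x'}\Psi(y),\qquad\beta\lambda\le(x-x')(p-p_0(\beta)).$$
Let $W=-\lambda N\Pi_\omega$ and $H_k=P_kK+U_k$. For $k\ge x'N$, (12) gives $F(H_k+W)\le\Phi+o_P(1)$.

Now let $k<x'N$. By (8) applied to $P_kK$, deleting the matrix elements of $H_k$ between $\Pi_\omega$ and $1-\Pi_\omega$ changes it by $o(N)$, uniformly in $k$ and $\omega$. The block on $1-\Pi_\omega$ is a compression of $H_k$. The block on $\Pi_\omega$ is a compression of $P_{k_x}K+U_k$. Hence
$$F(H_k+W)\le\max\{F(H_k),\ \beta\lambda+F(P_{k_x}K+U_k)\}+o(1).$$
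By (10) and Lemma 7,
$$F(P_{k_x}K+U_k)=F(H_k)-(x-k/N)(p-p_0(\beta))+o(1).$$
So again $F(H_k+W)\le\Phi+o_P(1)$, uniformly in $k$. Proposition 6, Theorem 2 and (16) complete the proof. ∎

### Step 4. The Ghirlanda–Guerra identities

Fix $n\ge1$, and let $f$ be a deterministic function of $\sigma^1,\dots,\sigma^n$ with $|f|\le1$. For $\omega\in\{\pm1\}^k$ and any real diagonal $\phi$, Duhamel's formula gives
$$\frac{\partial\mu(\phi)}{\partial g^{[k]}_\omega}=-\beta\sqrt{Na_k}\,\big[\mu(\phi\Pi_\omega)-\mu(\phi)\mu(\Pi_\omega)-\mathcal E(\phi,\Pi_\omega)\big].$$
Gaussian integration by parts therefore yields
$$\frac1N\mathbb E\langle fG_k(\sigma^1)\rangle=-\beta a_k\Big[\mathbb E\Big\langle f\Big(\sum_{l=1}^n1_{\{q_{1l}\ge k/N\}}-n1_{\{q_{1,n+1}\ge k/N\}}\Big)\Big\rangle+r_k\Big], \tag{20}$$
where $r_k$ collects the terms containing $\mathcal E$.

We claim that $|r_k|\le n\,\mathbb E\sqrt{d_k}$. Fix all replicas except the $l$-th, and regard $f$ as a function of that replica. For $l=1$ the error term is $\sum_\omega\mathcal E(f\Pi_\omega,\Pi_\omega)$. For $l\ge2$ it is $\mathcal E(f,\Pi_\omega)$ with $\omega=\sigma^1_{[k]}$. By Cauchy–Schwarz and (19), each has modulus at most $\sqrt{d_k}$. This proves the claim.

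For $t\in(0,1]$ define the uniformly bounded functions
$$\Delta_N(t)=\mathbb E\Big\langle f\Big(1-\zeta(t)+\sum_{l=2}^n1_{\{q_{1l}\ge t\}}-n1_{\{q_{1,n+1}\ge t\}}\Big)\Big\rangle .$$
Let $z$ be admissible and sum (20) over $k\le k_z$. Note that $a_k=dA(\{t:k_t=k\})$, and that $q\ge k_t/N$ is equivalent to $q\ge t$. Apply (18) on the left, and Lemma 11 with bounded convergence on the right. We obtain
$$\int_{(0,z]}\Delta_N\,dA\to0. \tag{21}$$
If $z_*$ is not admissible, then $dA$ has no atom there, and (21) extends to $z=z_*$ by approximation. For $t>z_*$, Lemma 12 gives $\Delta_N(t)\to0$. So (21) holds for all $z\in[0,1]$.

Put $\psi_z(r)=\min\{r,A(z)\}$. Then
$$\int_{(0,z]}1_{\{q\ge t\}}\,dA(t)=\psi_z(A(q)),\qquad\int_{(0,z]}(1-\zeta)\,dA=\mathbb E\psi_z(A(T)).$$
Thus, for $\psi=\psi_z$, (21) reads
$$n\,\mathbb E\langle f\psi(R_{1,n+1})\rangle-\sum_{l=2}^n\mathbb E\langle f\psi(R_{1l})\rangle-\mathbb E\langle f\rangle\,\mathbb E\psi(A(T))\to0. \tag{22}$$
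This also holds for constant $\psi$. The constants and the $\psi_z$ span the piecewise linear functions with nodes in the range of $A$. These are dense in the continuous functions on the closure of that range. So (22) holds for every continuous $\psi$.

Taking $n=1$ and $f=1$ shows that $R_{12}\to A(T)$ in law. Then (22) says that every subsequential limit of the array $(R_{ll'})$ satisfies the Ghirlanda–Guerra identities. Each such limit is positive semidefinite and invariant in law under permutations of the replicas.

The off-diagonal law of such an array is uniquely determined by the law of $R_{12}$, and it is that of the corresponding Ruelle cascade [12, Chapter 2, in particular Theorem 2.13, together with the Dovbysh–Sudakov representation]. All subsequential limits therefore coincide, which proves Theorem 3. ∎
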